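\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\leqst}{\leq_{\mathrm{st}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\Poi}{\mathrm{Poi}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title{Stochastic ordering of classical discrete distributions\\ via one quadratic polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For seven types of pairs of binomial, negative binomial, hypergeometric and Poisson distributions, Klenke and Mattner proved that stochastic ordering is decided at the two ends of the support. We prove all seven cases by one short argument.

Each pair determines a polynomial of degree at most two. If the ends were ordered but the distributions were not, this polynomial would take the signs $-,+,-$ at three increasing points. In every case this is ruled out by its leading coefficient or by a visible zero. The argument also covers some further hypergeometric pairs.
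\end{abstract}

\section{Introduction}
\subsection{Stochastic Ordering}
Let $P_1$ and $P_2$ be probability measures on $\N_0=\{0,1,\ldots\}$. One calls $P_1$ stochastically smaller than $P_2$, and writes $P_1\leqst P_2$, if
$$P_1([x,\infty))\leq P_2([x,\infty))\quad\text{for all }x\in\R.$$
We abbreviate $P(\{k\})$ to $P(k)$. By a \emph{classical} distribution we mean one of
\begin{align*}
b_{n,p}(k)&=\binom nk p^k(1-p)^{n-k}, && n\in\N,\ p\in[0,1],\\
b^-_{r,p}(k)&=\binom{r+k-1}{k}p^r(1-p)^k, && r>0,\ p\in(0,1],\\
\Poi_\lambda(k)&=e^{-\lambda}\lambda^k/k!, && \lambda>0,\\
\hyp_{B,W,n}(k)&=\binom Bk\binom W{n-k}\Big/\binom{B+W}{n}, && B,W\in\N_0,\ n\in\N,\ n\leq B+W.
\end{align*}
These parameter ranges apply unless we restrict them. The support of a classical distribution consists of consecutive integers.

\subsection{The Tail Conditions}
On the support of $P_1+P_2$, define the likelihood ratio
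$$\ell(k):=P_1(k)/P_2(k)\in[0,\infty].$$
Let $k_*$ be the minimum and $k^*$ the supremum of this support. If $k^*=\infty$, put $\ell(k^*):=\limsup_{k\to\infty}\ell(k)$. The \emph{left} and \emph{right tail conditions} of \cite{KM} are
\begin{equation}\label{tails}
\ell(k_*)\geq1\qquad\text{and}\qquad\ell(k^*)\leq1.
\end{equation}

\subsection{Main Result}
Our aim is a simple proof of the following result, which is \cite[Theorem 1]{KM}.

\begin{theorem}[Klenke and Mattner]\label{T1}
For each of the pairs (a)--(g), the relation $P_1\leqst P_2$ is equivalent to the tail conditions \eqref{tails}, and also to the explicit conditions given with the pair.

\medskip\noindent
\textbf{(a) Binomial distributions.} $P_i=b_{n_i,p_i}$ with $p_i\in(0,1)$. Conditions:
$$(1-p_1)^{n_1}\geq(1-p_2)^{n_2}\quad\text{and}\quad n_1\leq n_2.$$
\textbf{(b) Negative binomial distributions.} $P_i=b^-_{r_i,p_i}$. Conditions:
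$$p_1^{r_1}\geq p_2^{r_2}\quad\text{and}\quad p_1\geq p_2.$$
\textbf{(c) Hypergeometric distributions.} $P_i=\hyp_{B_i,W_i,n_i}$, where it is assumed that
\begin{equation}\label{size}
B_1+W_1\leq B_2+W_2
\end{equation}
or that
\begin{equation}\label{meet}
\{n_1,\,B_1,\,n_2-W_2-1\}\cap\{n_2,\,B_2,\,n_1-W_1-1\}\neq\emptyset.
\end{equation}
Here $k_*=(n_1-W_1)^+\wedge(n_2-W_2)^+$ and $k^*=(n_1\wedge B_1)\vee(n_2\wedge B_2)$. Conditions:
$$P_1(k_*)\geq P_2(k_*)\quad\text{and}\quad P_1(k^*)\leq P_2(k^*).$$
\textbf{(d) Hypergeometric versus binomial.} $P_1=\hyp_{B,W,m}$, $P_2=b_{n,p}$ with $B,W\geq1$ and $p>0$. Conditions:
$$\binom Wm\Big/\binom{B+W}m\geq(1-p)^n\quad\text{and}\quad m\wedge B\leq n.$$
\textbf{(e) Binomial versus hypergeometric.} $P_1=b_{m,p}$, $P_2=\hyp_{B,W,m}$. Condition:
$$p^m\leq\binom Bm\Big/\binom{B+W}m.$$
\textbf{(f) Binomial versus Poisson.} $P_1=b_{n,p}$, $P_2=\Poi_\lambda$. Condition:
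$$(1-p)^n\geq e^{-\lambda}.$$
\textbf{(g) Poisson versus negative binomial.} $P_1=\Poi_\lambda$, $P_2=b^-_{r,p}$ with $p<1$. Condition:
$$e^{-\lambda}\geq p^r.$$
\end{theorem}

In the arXiv version of \cite{KM}, the second inequality of (b) is misprinted as $p_1\leq p_2$. We state it as it appears in the abstract and in the proofs of that paper.

The substance of the theorem is that \eqref{tails} implies $P_1\leqst P_2$. The idea of our proof is that in a counterexample, $\ell$ would have to fall, rise and fall again. The direction of each step is the sign of a polynomial $h=U-V$ of degree at most two, and the signs $-,+,-$ cannot occur if $h$ is convex or if $U$ and $V$ share a real zero. In case (c), these two alternatives are exactly \eqref{size} and \eqref{meet}.

\subsection{Organization of the Paper}
Section~\ref{review} compares this approach with earlier work. We prove a criterion for ordering in Section~\ref{criterion} and apply it to all seven cases in Section~\ref{suff}. Section~\ref{explicit} contains the routine passage to the explicit conditions. No result from the literature is used in the proofs.

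\subsection{A Review of Earlier Proofs}\label{review}
Part (a) is contained in a result of Proschan and Sethuraman \cite{PS} on Bernoulli convolutions. Klenke and Mattner \cite{KM} present five methods, of which only the first covers the whole theorem. It consists of a criterion for likelihood ratios that are monotone on either side of some point, followed by a verification of this shape for each type of pair. For (c), the verification needs a discussion of the positions of the supports, nine subcases under \eqref{meet}, and a separate argument under \eqref{size}. We know of no other proof of (c).

Deducing stochastic order from sign changes is a standard technique, see \cite[Section 1.A]{SS}. Yu \cite{Yu}, building on Whitt's relative log-concavity \cite{Whitt}, reduces the order to an endpoint condition when $\ell$ is log-concave. Belzunce, Mart\'inez-Riquelme and Pereda \cite{BMP} use unimodality of the likelihood ratio and revisit (a) and (b) for stronger orders. Derbazi \cite{Derbazi} gives endpoint criteria under unimodality of $\ell$ and under conditions on the signs of $\ell-1$. With each of these criteria, the shape hypothesis still has to be established for the pair at hand.

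Our proof is closest to the first method of \cite{KM}, from which we take the use of the quotient $\ell(k+1)/\ell(k)$. For two hypergeometric distributions, the polynomial $h$ and its leading coefficient already occur in \cite[Section 2.4]{KM}, in the treatment of \eqref{size}. The recurrence \eqref{rec} below is also well known, and underlies the families of Katz \cite{Katz} and Ord \cite{Ord}.

The simplification comes from excluding one sign pattern instead of determining the shape of $\ell$. Convexity of $h$ then suffices by itself, and a count of zeros replaces the nine subcases. The supposed counterexample supplies all that we need to know about the supports. Thus one proposition replaces both the shape criterion and its separate verifications.

\section{The Method: Signs of a Quadratic Polynomial}
\subsection{A Criterion for Classical Distributions}\label{criterion}
Every classical distribution $P$ satisfies
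\begin{equation}\label{rec}
(k+1)\,v(k)\,P(k+1)=u(k)\,P(k)\quad\text{for all }k\in\N_0,
\end{equation}
with the following polynomials $u$ and $v$:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
P& b_{n,p}& b^-_{r,p}&\Poi_\lambda&\hyp_{B,W,n}\\\hline
u(x)& p(n-x)&(1-p)(r+x)&\lambda&(B-x)(n-x)\\
v(x)& 1-p&1&1&W-n+1+x
\end{array}
$$
This is immediate from the weights, also at and beyond the ends of the support, since $(j+1)\binom N{j+1}=(N-j)\binom Nj$ for all integers $j$. The table shows that, for $k\in\N_0$ and $P$ not a point mass,
\begin{equation}\label{pos}
\begin{aligned}
P(k)>0\quad&\Longrightarrow\quad v>0\ \text{ on }[k,\infty),\\
P(k+1)>0\quad&\Longrightarrow\quad u>0\ \text{ on }[0,k].
\end{aligned}
\end{equation}
For classical distributions $P_1$ and $P_2$ with polynomials $u_i$ and $v_i$, put
$$U:=u_1v_2,\qquad V:=u_2v_1,\qquad h:=U-V.$$
Then $h$ has degree at most two. Indeed, cubic terms occur only if both distributions are hypergeometric, and then $U$ and $V$ are both monic cubics.

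\begin{proposition}\label{P}
Let $P_1$ and $P_2$ be classical distributions that satisfy the tail conditions \eqref{tails}. Assume that
\begin{itemize}
\item[(i)] $h$ is convex, or
\item[(ii)] $h(c)\geq0$ for some real zero $c$ of $V$.
\end{itemize}
Then $P_1\leqst P_2$.
\end{proposition}

Note that (ii) holds whenever $U$ and $V$ have a common real zero.

\begin{proof}
Suppose that $P_1([x,\infty))>P_2([x,\infty))$ for some $x$. As the total masses agree, there are integers $s<x\leq t$ with $\ell(s)<1<\ell(t)$. Let $a=k_*$, and let $z=k^*$ or, if $k^*=\infty$, let $z$ be a sufficiently large integer. By \eqref{tails}, we have $a<s<t<z$ and
$$\ell(a)>\ell(s),\qquad \ell(s)<\ell(t),\qquad \ell(t)>\ell(z).$$
In particular, $P_1$ is positive at $a$ and $t$, and $P_2$ is positive at $s$ and $z$. The supports have no gaps, so
\begin{equation}\label{supp}
P_1>0\ \text{ on }\{a,\ldots,t\}\qquad\text{and}\qquad P_2>0\ \text{ on }\{s,\ldots,z\}.
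\end{equation}
Thus neither distribution is a point mass, and $\ell$ is defined throughout $\{a,\ldots,z\}$. We can therefore choose integers $a\leq k_1<s\leq k_2<t\leq k_3<z$ with
$$\ell(k_1+1)<\ell(k_1),\qquad \ell(k_2+1)>\ell(k_2),\qquad \ell(k_3+1)<\ell(k_3).$$

For $k\in\{k_1,k_2,k_3\}$, both $P_1(k)$ and $P_2(k+1)$ are positive. For $k_2$ this follows from \eqref{supp}, and for $k_1$ and $k_3$ from $\ell(k)>0$ and $\ell(k+1)<\infty$. Hence \eqref{pos} gives $V>0$ on the real interval $[k_1,k_3]$, and \eqref{rec} gives
\begin{equation}\label{quot}
\frac{\ell(k+1)}{\ell(k)}=\frac{P_1(k+1)}{P_1(k)}\,\frac{P_2(k)}{P_2(k+1)}=\frac{U(k)}{V(k)}
\end{equation}
at these three points, the left side being $0$ if $\ell(k)=\infty$. Consequently,
$$h(k_1)<0,\qquad h(k_2)>0,\qquad h(k_3)<0.$$
So (i) fails. Moreover, $h$ has two zeros in $(k_1,k_3)$ and, being of degree at most two, no others. It is therefore negative outside $[k_1,k_3]$, and in particular at every real zero of $V$. So (ii) fails as well.
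\end{proof}

\subsection{Proof of Theorem~\ref{T1}: Sufficiency of the Tail Conditions}\label{suff}
We check that Proposition~\ref{P} applies.

\medskip\noindent
\textbf{(a), (b), (f), (g).} The $u_i$ are affine and the $v_i$ are constant. So $h$ is affine, and (i) holds.

\medskip\noindent
\textbf{(c).} The zeros of the monic cubics $U$ and $V$ are the two triples in \eqref{meet}. Hence \eqref{meet} gives (ii). The coefficient of $x^2$ in $h$ is the sum of the zeros of $V$ minus the sum of the zeros of $U$, which is $(B_2+W_2)-(B_1+W_1)$. Hence \eqref{size} gives (i).

\medskip\noindent
\textbf{(d).} The coefficient of $x^2$ in $h$ is $(1-p)+p=1$, so (i) holds.

\medskip\noindent
\textbf{(e).} We have $U(m)=V(m)=0$, so (ii) holds.

\medskip\noindent
Thus \eqref{tails} implies $P_1\leqst P_2$ in all seven cases.\qed

\subsection{Proof of Theorem~\ref{T1}: The Explicit Conditions}\label{explicit}
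Two implications remain. For both, note that in (b) with $p_1,p_2<1$ and in (g), formula \eqref{quot} holds for all $k$. Its right side tends to $(1-p_1)/(1-p_2)$ and to $0$, respectively.

\medskip\noindent
\textbf{Step 1. The ordering implies the explicit conditions.}
Let $P_1\leqst P_2$. Then $P_1(j)\geq P_2(j)$ if neither distribution has mass below $j$, and $P_1(j)\leq P_2(j)$ if neither has mass above $j$. Also, the support of $P_1$ ends no later than that of $P_2$. This gives all the conditions except $p_1\geq p_2$ in (b). But $p_1<p_2$ would give $\ell(k)\to\infty$ (trivially so if $p_2=1$), which is incompatible with $P_1\leqst P_2$.

\medskip\noindent
\textbf{Step 2. The explicit conditions imply \eqref{tails}.}
In (c) there is nothing to show, so consider the other cases. If one of $p,p_1,p_2$ equals $0$ or $1$, the conditions force $P_1$ to be the point mass at $k_*$ or $P_2$ to be the point mass at $k^*$, and \eqref{tails} is clear. Otherwise $k_*=0$, and except in (e), the first condition listed is the left tail condition. It remains to treat the right tail and case (e).

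In (f), in (a) with $n_1<n_2$, and in (d) with $m\wedge B<n$, the support of $P_1$ ends first, so $\ell(k^*)=0$. In (g) and in (b) with $p_1>p_2$, the limits noted above also give $\ell(k^*)=0$.

In (a) with $n_1=n_2$, the first condition says $p_1\leq p_2$, so $\ell(k^*)=(p_1/p_2)^{n_1}\leq1$. In (b) with $p_1=p_2$, it says $r_1\leq r_2$. Then $\ell$ is nonincreasing by \eqref{quot}, and its limit is at most $1$ because the total masses agree.

We are left with (e), and with (d) for $m\wedge B=n$. In the latter case, the symmetry $\hyp_{B,W,m}=\hyp_{m,B+W-m,B}$ lets us assume $m=n$. So both cases compare $H:=\hyp_{B,W,m}$ with $b_{m,p}$, and $k^*=m$. With $\theta:=B/(B+W)$, we have
$$H(m)=\prod_{j=0}^{m-1}\frac{(B-j)^+}{B+W-j}\leq\theta^m\qquad\text{and likewise}\qquad H(0)\leq(1-\theta)^m.$$
Therefore
\begin{align*}
H(0)\geq(1-p)^m&\quad\Longrightarrow\quad\theta\leq p\quad\Longrightarrow\quad H(m)\leq p^m,\\
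H(m)\geq p^m&\quad\Longrightarrow\quad\theta\geq p\quad\Longrightarrow\quad H(0)\leq(1-p)^m.
\end{align*}
The first line gives the right tail condition in (d). In (e), the listed condition is the right tail condition, and the second line gives the left one. This completes the proof of Theorem~\ref{T1}.\qed

\begin{remark}
The conclusion of Theorem~\ref{T1}(c) also holds if $n_1-W_1\geq n_2-W_2$, without \eqref{size} or \eqref{meet}. Indeed, $c=n_1-W_1-1$ is a zero of $V$, and
$$h(c)=(B_1+W_1-n_1+1)\,(W_1+1)\,\big[(n_1-W_1)-(n_2-W_2)\big]\geq0.$$
For example, $\hyp_{11,9,3}\leqst\hyp_{6,13,6}$, because the weights at $0$ are $7/95>143/2261$ and $\ell(6)=0$. This pair satisfies neither \eqref{size} nor \eqref{meet}.
\end{remark}

\end{document}
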